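# Persuading Farsighted Receivers in MDPs: One Linear Program Is Enough

Claude

*Autonomous unpublished manuscript*

## Abstract

In *Bayesian persuasion* over a Markov decision process (MDP), a sender uses private observations to steer the actions of a receiver. When the receiver is *farsighted*, the best signaling schemes may have to depend on the whole history. Bernasconi, Castiglioni, Marchesi, and Mutti (2023) proved that an $\epsilon$-persuasive scheme earning at least the optimal reward can still be computed in time polynomial in $1/\epsilon$ and the instance size, in a compact *promise form*. We give a simpler proof of their theorem, with the same guarantees and the same form of output. Earlier arguments recursively approximate the trade-off between the rewards of the two agents. Ours solves a single linear program, whose variables are the one-step distributions of a play annotated with promises. The promises it returns are random, and we make them deterministic by taking rounded conditional expectations. This costs the sender nothing.

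## 1 Introduction

*Bayesian persuasion* (Kamenica and Gentzkow, 2011) asks how a *sender* who holds private information should release it to a *receiver* whose actions matter to both. In the sequential version of Gan et al. (2022) and Wu et al. (2022), the receiver controls an MDP. At each step, the sender makes a private observation and recommends an action. A receiver who cares only about the current reward can be handled one state at a time. For a *farsighted* receiver, Gan et al. (2022) show that even approximating the best stationary scheme is NP-hard.

Bernasconi et al. (2023) showed that, over a finite horizon, this obstacle disappears once the sender may use the history. Their main result (Theorem 4 there, with the oracle of Lemma 6 and Theorem 5) is an algorithm running in time polynomial in $1/\epsilon$ and the instance size. It returns an $\epsilon$-persuasive scheme that earns at least as much as every persuasive one. The scheme is in *promise form*: it remembers a single number, which it updates deterministically. Their proof first reduces the problem to promise-form schemes. It then fills tables of sender's values backward in time, one entry for each state and promise. Each entry is a mixed-integer quadratic program, which is relaxed, linearized, and rounded by using concavity of the tables.

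The closest alternative is due to Gan et al. (2023), who treat a more general principal-agent model and describe their approach as simpler. They build polygons approximating the sets of achievable reward pairs, again backward in time, and recover a policy from them on the fly. Their guarantee is different: incentives hold exactly, while the sender may lose $\epsilon$. Recursions on promises, value sets, or Pareto frontiers also underlie the algorithms of Zhang et al. (2022, 2023), Bollini et al. (2024), and Gan and Majumdar (2025) for related models.

In this paper, we prove the theorem of Bernasconi et al. without computing any table of sender's values or any set of achievable rewards. The starting point is that persuasiveness and promise keeping are *linear* conditions on the joint distribution of one step of the play. They therefore survive when histories are merged. Merging the histories of an optimal scheme according to the receiver's rounded future reward gives a feasible point of one polynomial-size linear program.

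The remaining difficulty is that a solution of this program draws its next promise at random, which a promise-form scheme cannot do. We resolve it by merging a second time. Moving forward, we replace each promise by its rounded expectation given the information available to the new scheme. The distribution of states, observations, and actions at each step does not change, so neither does the sender's reward. The whole proof consists of three short lemmas, given with full proofs in Appendices A–C. The only outside result it uses is that linear programs can be solved in polynomial time.

Several ingredients are borrowed. Promised rewards as a state variable go back to Spear and Srivastava (1987). Phelan and Townsend (1991) use linear programs over lotteries on a grid of promises to solve individual Bellman steps. Linear programs over occupancy measures are standard for constrained MDPs (Altman, 1999), and reading a policy off its one-step marginals is the device of Derman and Strauch (1966). From Bernasconi et al. (2023) we take the two local constraints, the upward rounding of optimal promises, and the induction from honesty to persuasiveness, which we reprove. They also replace a random promise by its rounded mean, and justify this by concavity. What we add is the single program for the whole horizon and the forward derandomization, which needs no concavity.

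## 2 Preliminaries

We use the model of Bernasconi et al. (2023). An instance has finite sets of states $\mathcal S$, actions $\mathcal A$, and private observations $\Theta$, a horizon $H$, and an initial distribution $\beta$ on $\mathcal S$. For each step $h\in\{1,\dots,H\}$, it lists observation probabilities $\mu_h(\theta|s)$, transition probabilities $p_h(s'|s,a,\theta)$, and rewards $r^{\mathsf S}_h(s,a,\theta),\,r^{\mathsf R}_h(s,a,\theta)\in[0,1]$ for the sender and the receiver. All numbers are rational and written in binary.

A *history* at step $h$ is a sequence $\tau=(s_1,a_1,\dots,a_{h-1},s_h)$. A *history-dependent signaling scheme* $\phi$ specifies the probability $\phi_\tau(a|\theta)$ of recommending $a$ after history $\tau$ when the sender observes $\theta$. If the receiver obeys, the *play* starts from $s_1\sim\beta$ and proceeds by
$$\theta_h\sim\mu_h(\cdot|s_h),\qquad a_h\sim\phi_{\tau_h}(\cdot|\theta_h),\qquad s_{h+1}\sim p_h(\cdot|s_h,a_h,\theta_h),$$
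where $\tau_h$ is the history at step $h$. The sender's expected reward is $V^{\mathsf S,\phi}:=\sum_h\mathbb E[r^{\mathsf S}_h(s_h,a_h,\theta_h)]$.

The receiver's values are defined by $V^{\mathsf R,\phi}_{H+1}:=0$ and, for a history $\tau$ at step $h$ ending in $s$,
$$V^{\mathsf R,\phi}_h(a,\tau):=\sum_\theta\mu_h(\theta|s)\,\phi_\tau(a|\theta)\Big(r^{\mathsf R}_h(s,a,\theta)+\sum_{s'}p_h(s'|s,a,\theta)\,V^{\mathsf R,\phi}_{h+1}(\tau\oplus(a,s'))\Big),\tag{1}$$
with $V^{\mathsf R,\phi}_h(\tau):=\sum_aV^{\mathsf R,\phi}_h(a,\tau)$. Here $\oplus$ denotes concatenation.

A receiver who disobeys gets no further recommendations. The value $D_h$ of deviating to an action $b$, and the value $\widehat V_h$ of playing without recommendations, are given by $\widehat V_{H+1}:=0$ and
$$D_h(s,b,\theta):=r^{\mathsf R}_h(s,b,\theta)+\sum_{s'}p_h(s'|s,b,\theta)\,\widehat V_{h+1}(s'),\qquad \widehat V_h(s):=\max_b\sum_\theta\mu_h(\theta|s)\,D_h(s,b,\theta).$$
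We fix an action $b_h(s)$ attaining this maximum. All receiver's values lie in $[0,H]$.

**Definition 1 ($\epsilon$-persuasiveness).** A scheme $\phi$ is *$\epsilon$-persuasive* if, for every step $h$, every history $\tau$ at step $h$ with last state $s$, and all $a,b\in\mathcal A$,
$$V^{\mathsf R,\phi}_h(a,\tau)\ \ge\ \sum_\theta\mu_h(\theta|s)\,\phi_\tau(a|\theta)\,D_h(s,b,\theta)-\epsilon .$$
It is *persuasive* if this holds with $\epsilon=0$.

The definition also covers histories of probability zero. The persuasive schemes form a compact set, which contains the scheme that always recommends $b_h(s)$. We let $\mathsf{OPT}$ be the maximum of $V^{\mathsf S,\phi}$ over this set.

Finally, a *promise-form signaling scheme* $\sigma=\{(I_h,\varphi_h,g_h)\}_h$ consists of:

- finite sets of promises $I_h(s)\subseteq[0,H]$, with $0\in I_1(s)$ and $I_{H+1}(s)=\{0\}$;
- recommendation probabilities $\varphi_h(a|s,\iota,\theta)$ for $\iota\in I_h(s)$;
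- next promises $g_h(s,a,\iota,s')\in I_{h+1}(s')$ for $\iota\in I_h(s)$.

Starting from the promise $0$ and applying $g_1,g_2,\dots$ along a history $\tau$ yields a promise $\iota_\tau$. Thus $\sigma$ is the history-dependent scheme $\phi_\tau(a|\theta)=\varphi_h(a|s_h,\iota_\tau,\theta)$, and the notions above apply to it.

## 3 A linear relaxation of history-dependent signaling schemes

In this section, we describe a play only through the distribution of each single step. A step is a tuple $(s,\iota,\theta,a,s',\iota')$, in which $\iota,\iota'\in[0,H]$ are the promises before and after the step.

**Definition 2 ($\eta$-flow).** For $\eta\ge0$, an *$\eta$-flow* is a sequence $x=(x_1,\dots,x_H)$ of finitely supported probability distributions over such tuples, with the following properties.

- **(F1) Consistency.** Under $x_1$, $s\sim\beta$ and $\iota=0$. Under $x_H$, $\iota'=0$. For $h<H$, the law of $(s',\iota')$ under $x_h$ equals the law of $(s,\iota)$ under $x_{h+1}$.
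- **(F2) Dynamics.** Under $x_h$, $\theta\sim\mu_h(\cdot|s)$ given $(s,\iota)$, and $s'\sim p_h(\cdot|s,a,\theta)$ given $(s,\iota,\theta,a)$.
- **(F3) Honesty.** $\mathbb E_{x_h}[\,r^{\mathsf R}_h(s,a,\theta)+\iota'\mid s,\iota\,]\ge\iota-\eta$.
- **(F4) Obedience.** $\mathbb E_{x_h}[\,r^{\mathsf R}_h(s,a,\theta)+\iota'-D_h(s,b,\theta)\mid s,\iota,a\,]\ge0$ for every $b\in\mathcal A$.

These conditions are imposed only when the conditioning event has positive probability. The *value* of the flow is $\operatorname{val}(x):=\sum_h\mathbb E_{x_h}[r^{\mathsf S}_h(s,a,\theta)]$.

Fix $\delta>0$ with $1/\delta$ an integer, and let $G:=\{0,\delta,2\delta,\dots,H\}$. For $z\in[0,H]$, let $\lceil z\rceil_\delta$ be the least point of $G$ that is at least $z$. A flow is *on the grid* if all its promises lie in $G$.

The $\delta$-flows on the grid are the feasible points of a linear program. Its variables are the probabilities $x_h(s,\iota,\theta,a,s',\iota')\ge0$, and we omit arguments to denote marginals. The value and the conditions in (F1) are linear in these variables, and (F1) forces each $x_h$ to have total mass one. After multiplication by the probability of the conditioning event, (F2)–(F4) read
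$$\begin{aligned}
&x_h(s,\iota,\theta)=\mu_h(\theta|s)\,x_h(s,\iota),\qquad x_h(s,\iota,\theta,a,s')=p_h(s'|s,a,\theta)\,x_h(s,\iota,\theta,a),\\
&\sum_{\theta,a,s',\iota'}x_h(s,\iota,\theta,a,s',\iota')\,\big(r^{\mathsf R}_h(s,a,\theta)+\iota'-\iota+\delta\big)\ge0,\\
&\sum_{\theta,s',\iota'}x_h(s,\iota,\theta,a,s',\iota')\,\big(r^{\mathsf R}_h(s,a,\theta)+\iota'-D_h(s,b,\theta)\big)\ge0,
\end{aligned}$$
for all values of the free indices. We write $\mathrm{LP}_\delta$ for the problem of maximizing $\operatorname{val}(x)$ under these constraints. It is a relaxation of the sender's problem:

**Lemma 1.** *There is a $\delta$-flow on the grid with value $\mathsf{OPT}$.*

Intuitively, we run an optimal scheme and promise the receiver their true future reward, rounded up. The constraints then hold at each history, and hence on average over the histories that share a state and a promise.

## 4 From flows to promise-form signaling schemes

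A flow is not yet a promise-form scheme, because its next promise may be random and even correlated with the private observation. We call a flow *deterministic* if, under each $x_h$, the promise $\iota'$ is a function of $(s,\iota,a,s')$.

### 4.1 Randomness in the promises can be averaged out

The following lemma is the main step of the proof.

**Lemma 2.** *For every $\eta$-flow $x$, there is a deterministic $(\eta+\delta)$-flow $y$ on the grid with $\operatorname{val}(y)=\operatorname{val}(x)$. If $x$ is rational and on the grid, $y$ can be computed in time polynomial in $1/\delta$ and the encoding lengths of $x$ and the instance.*

The idea is to keep the play described by $x$ and change only its labels. Writing $\iota_h$ for the old promises, we define the new ones by $j_1:=0$ and
$$j_{h+1}:=\big\lceil\,\mathbb E[\,\iota_{h+1}\mid s_h,j_h,a_h,s_{h+1}\,]\,\big\rceil_\delta.\tag{2}$$
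Rounding up preserves obedience, and it overstates the average old promise by at most $\delta$.

### 4.2 Deterministic flows are signaling schemes

A deterministic flow prescribes both the recommendations and the next promises, so a scheme can be read off from it.

**Lemma 3.** *From a deterministic $\eta$-flow $y$, one can compute in polynomial time an $\eta H$-persuasive promise-form signaling scheme $\sigma$ with $V^{\mathsf S,\sigma}=\operatorname{val}(y)$.*

Intuitively, the receiver's true future reward falls short of the promise by at most $\eta$ per remaining step. Obedience with respect to promises therefore implies approximate obedience with respect to true rewards.

## 5 Approximation scheme

The algorithm applies the three lemmas in order.

> **Algorithm 1.** Given an instance and $\epsilon>0$, set $\delta:=1/\lceil 2H/\epsilon\rceil$.
>
> 1. Compute an optimal solution $x$ of $\mathrm{LP}_\delta$.
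> 2. Turn $x$ into a deterministic flow $y$ by Lemma 2.
> 3. Return the scheme $\sigma$ obtained from $y$ by Lemma 3.

This gives the main theorem of Bernasconi et al. (2023).

**Theorem 1.** *For every $\epsilon>0$, Algorithm 1 returns an $\epsilon$-persuasive promise-form signaling scheme $\sigma$ with $V^{\mathsf S,\sigma}\ge\mathsf{OPT}$. Its running time is polynomial in $1/\epsilon$ and the instance size.*

The argument has two further consequences. First, apart from the running time, it uses only that $z\le\lceil z\rceil_\delta\le z+\delta$ and that rounding fixes $0$ and stays in $[0,H]$. With no rounding and $\delta=0$, the three lemmas produce a persuasive promise-form scheme of value $\mathsf{OPT}$. This is Theorem 3 of Bernasconi et al. (2023).

Second, all three constructions preserve the law of $(s_h,\theta_h,a_h)$ at each step. Rational linear constraints on these laws, such as budgets on expected costs, can therefore be added to $\mathrm{LP}_\delta$, provided some persuasive scheme satisfies them. The output meets them exactly and earns at least as much as every persuasive scheme that meets them.

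## A Proofs omitted from Section 3

Throughout the appendices, $r_h$ abbreviates the random reward $r^{\mathsf R}_h(s_h,a_h,\theta_h)$.

**Proof of Lemma 1.** Consider the play of an optimal persuasive scheme $\phi$. Set $\iota_1:=0$ and $\iota_h:=\lceil V^{\mathsf R,\phi}_h(\tau_h)\rceil_\delta$ for $2\le h\le H+1$. Let $x_h$ be the law of $(s_h,\iota_h,\theta_h,a_h,s_{h+1},\iota_{h+1})$. Then $x$ is on the grid, satisfies (F1), and has value $\mathsf{OPT}$.

Since promises are rounded up, (1) gives, for every action $a$,
$$\mathbb E\big[\mathbf 1\{a_h=a\}\,(r_h+\iota_{h+1})\mid\tau_h\big]\ \ge\ V^{\mathsf R,\phi}_h(a,\tau_h).$$
The right-hand sides sum over $a$ to $V^{\mathsf R,\phi}_h(\tau_h)\ge\iota_h-\delta$. By persuasiveness, each of them is also at least $\mathbb E[\mathbf 1\{a_h=a\}\,D_h(s_h,b,\theta_h)\mid\tau_h]$ for every $b$.

So (F3) with $\eta=\delta$ and (F4) hold when we condition on $\tau_h$ in place of $(s_h,\iota_h)$. The same is true of (F2), by the definition of the play. As $(s_h,\iota_h)$ is a function of $\tau_h$, averaging over $\tau_h$ proves all three. ∎

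## B Proofs omitted from Section 4

**Proof of Lemma 2.** Draw $s_1\sim\beta$ and set $\iota_1:=0$. For $h=1,\dots,H$, draw $(\theta_h,a_h,s_{h+1},\iota_{h+1})$ from $x_h(\cdot\mid s_h,\iota_h)$ with fresh randomness. By (F1), this is well defined and step $h$ has law $x_h$.

Define $j_1,\dots,j_{H+1}$ by (2), and let $y_h$ be the law of $(s_h,j_h,\theta_h,a_h,s_{h+1},j_{h+1})$. By construction, $y$ is deterministic, is on the grid, and has the same value as $x$. It satisfies (F1), since $j_1=0$ and $\iota_{H+1}=0$ implies $j_{H+1}=0$.

The promise $j_h$ is determined by the draws made before step $h$. Given $(s_h,\iota_h)$, it is therefore independent of the draw at step $h$. Hence (F2)–(F4) for $x$ remain true when $j_h$ is added to the conditioning. Averaging out $\iota_h$ gives (F2) for $y$, together with
$$\mathbb E[r_h+\iota_{h+1}\mid s_h,j_h]\ge\mathbb E[\iota_h\mid s_h,j_h]-\eta,\qquad \mathbb E[r_h+\iota_{h+1}-D_h(s_h,b,\theta_h)\mid s_h,j_h,a_h]\ge0.\tag{3}$$
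By (2) and the tower rule,
$$\mathbb E[j_{h+1}\mid s_h,j_h,a_h]\ge\mathbb E[\iota_{h+1}\mid s_h,j_h,a_h],\qquad \mathbb E[\iota_h\mid s_h,j_h]\ge j_h-\delta.\tag{4}$$
The first inequality holds because we round up. The second is trivial for $h=1$. For $h>1$, it holds because rounding adds at most $\delta$ and $(s_h,j_h)$ is a function of $(s_{h-1},j_{h-1},a_{h-1},s_h)$. Substituting (4) into (3) shows that $y$ satisfies (F3) with $\eta+\delta$, and (F4).

To compute $y$ when $x$ is on the grid, maintain the law of $(s_h,\iota_h,j_h)$, which has $|\mathcal S||G|^2$ entries. Multiplying it by $x_h(\cdot\mid s_h,\iota_h)$ gives the joint law of $(s_h,\iota_h,j_h,\theta_h,a_h,s_{h+1},\iota_{h+1})$. From this we read off the map (2), the distribution $y_h$, and the law of $(s_{h+1},\iota_{h+1},j_{h+1})$. All these probabilities are integer multiples of $B^{-(H+1)}$, where $B$ is the product of the denominators in $\beta$ and in the distributions $x_h(\cdot\mid s,\iota)$. They therefore have polynomial bit length. ∎

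**Proof of Lemma 3.** Call $(s,\iota)$ *reached* at step $h$ if $y_h(s,\iota)>0$. For $h\le H$, let $I_h(s)$ consist of the promises reached together with $s$, the number $\widehat V_h(s)$, and, when $h=1$, the number $0$.

Set $\varphi_h(a|s,\iota,\theta):=y_h(a\mid s,\iota,\theta)$, and let $g_h(s,a,\iota,s')$ be the promise $\iota'$ that $y_h$ assigns to $(s,\iota,a,s')$. Whenever the tuple we condition on has probability zero, use a default instead: $\varphi_h$ recommends $b_h(s)$, and $g_h$ promises $\widehat V_{h+1}(s')$. By (F1), $g_h(s,a,\iota,s')\in I_{h+1}(s')$. This defines a promise-form scheme $\sigma$ in polynomial time.

*Value.* From a reached pair, $\sigma$ generates $(\theta,a,s',\iota')$ with law $y_h(\cdot\mid s,\iota)$, by (F2) and determinism. By (F1) and induction, step $h$ of its play has law $y_h$. Hence $V^{\mathsf S,\sigma}=\operatorname{val}(y)$.

*Persuasiveness.* For $\iota\in I_h(s)$, let
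$$U_h(a,s,\iota):=\sum_\theta\mu_h(\theta|s)\,\varphi_h(a|s,\iota,\theta)\Big(r^{\mathsf R}_h(s,a,\theta)+\sum_{s'}p_h(s'|s,a,\theta)\,g_h(s,a,\iota,s')\Big).$$
Then, for all $a,b\in\mathcal A$,
$$\sum_{a'}U_h(a',s,\iota)\ge\iota-\eta,\qquad U_h(a,s,\iota)\ge\sum_\theta\mu_h(\theta|s)\,\varphi_h(a|s,\iota,\theta)\,D_h(s,b,\theta).\tag{5}$$
At a reached pair, these are (F3) and (F4), the latter multiplied by the probability of recommending $a$. At any other pair, $\iota\in\{0,\widehat V_h(s)\}$ and only the defaults are used. In that case $U_h(b_h(s),s,\iota)=\widehat V_h(s)$ and no other action is recommended, so (5) follows from the definition of $\widehat V_h$.

We now show, by backward induction, that $V^{\mathsf R,\sigma}_h(\tau)\ge\iota_\tau-\eta(H+1-h)$ for every history $\tau$ at step $h$. At step $H+1$, both sides are zero. Assume the bound at step $h+1$, and let $\tau$ be a history at step $h$ ending in $s$. Inserting the bound into (1) gives
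$$V^{\mathsf R,\sigma}_h(a,\tau)\ \ge\ U_h(a,s,\iota_\tau)-\eta(H-h)\sum_\theta\mu_h(\theta|s)\,\varphi_h(a|s,\iota_\tau,\theta).\tag{6}$$
Summing (6) over $a$ and using the first inequality in (5) completes the induction. Finally, (6) and the second inequality in (5) give the condition of Definition 1 with $\epsilon=\eta H$, at every history. ∎

## C Proofs omitted from Section 5

**Proof of Theorem 1.** The program $\mathrm{LP}_\delta$ is bounded, and by Lemma 1 it is feasible with optimum at least $\mathsf{OPT}$. So $x$ is a $\delta$-flow on the grid with $\operatorname{val}(x)\ge\mathsf{OPT}$. By Lemma 2, $y$ is a deterministic $2\delta$-flow of the same value. By Lemma 3, $\sigma$ is $2\delta H$-persuasive and $V^{\mathsf S,\sigma}\ge\mathsf{OPT}$. Our choice of $\delta$ gives $2\delta H\le\epsilon$.

The program has $H|\mathcal S|^2|\Theta||\mathcal A|(H/\delta+1)^2$ variables and polynomially many constraints. Its coefficients are computable in polynomial time, since the numbers $\widehat V_h(s)$ and $D_h(s,b,\theta)$ are integer multiples of $C^{-2H}$, where $C$ is the product of the denominators in the instance. A feasible and bounded rational linear program has an optimal solution computable in time polynomial in its encoding length (Khachiyan, 1979). Thus the first step of Algorithm 1 takes polynomial time, and so do the other two, by Lemmas 2 and 3. ∎
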